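\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{define}{Definition}[section]
\newtheorem{example}[define]{Example}
\newtheorem{construction}[define]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[define]{Remark}
\theoremstyle{plain}
\newtheorem{theo}[define]{Theorem}
\newtheorem{lemma}[define]{Lemma}
\newtheorem{prop}[define]{Proposition}
\newtheorem{cor}[define]{Corollary}

\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\SP}{\mathbb S_P}
\newcommand{\V}{\mathsf V}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cat}{\mathbf{Cat}}
\newcommand{\fib}{\mathbf{Fib}}
\newcommand{\Opf}{\mathbf{Opf}}
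\newcommand{\LFib}{\mathbf{LFib}}
\newcommand{\DblFib}{\mathbf{DblFib}}
\newcommand{\Dbl}{\mathbf{Dbl}}
\newcommand{\Lax}{\mathbf{Lax}}
\newcommand{\Ind}{\mathbf{Ind}}
\newcommand{\Seg}{\mathbf{Seg}}
\newcommand{\Span}{\mathbb S\mathbf{pan}}
\newcommand{\El}{\mathbb E\mathbf l}
\newcommand{\src}{\mathsf{src}}
\newcommand{\tgt}{\mathsf{tgt}}

\title{Double Fibrations without Cleavages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cruttwell, Lambert, Pronk and Szyld represent pseudo categories in the 2-category of fibrations by span-valued lax double pseudo functors, provided that source and target preserve chosen cleavages. We remove this hypothesis and represent by ordinary lax double functors. In the absence of cleavages one has to work up to levelwise equivalence, and we show that this is unavoidable. The theorem says exactly which double functors are represented, is 2-categorical, and holds over any virtual double category. We also show that every fibration in the 2-category of double categories and lax functors is a pseudo functor.
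\end{abstract}

\section{Introduction}

This paper proves a representation theorem for fibrations of double categories in which no cleavage is assumed and the representing object is strictly functorial. We begin with what is known.

Par\'e \cite{Pare} associated a double category of elements to each lax double functor $\B^\op\to\Span(\mathbf{Set})$. Lambert \cite{Lambert} characterized the resulting projections when $\B$ is strict, and Arkor \cite{Arkor} extended Lambert's equivalence of virtual double categories to arbitrary $\B$. See also \cite{FM}, and \cite{LMP} for a transposed notion. These results concern discrete fibrations. The general theory is due to Cruttwell, Lambert, Pronk and Szyld \cite{CLPS}. For them a double fibration is a pseudo category in the 2-category $\fib$ of fibrations whose source and target \emph{preserve chosen cleavages}. Their representation theorem is an equivalence of categories between double fibrations and \emph{lax double pseudo functors} into a double 2-category of spans of categories. It contains the monoidal Grothendieck construction of \cite{MV}. Arkor, Bourke and Ko \cite{ABK} later explained the condition on source and target by means of enhanced 2-categories, and kept it.

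Three questions remain. (i) Is the hypothesis on cleavages needed? It holds for none of the possible choices in some finite pseudo categories in $\fib$ (Example \ref{ex:holonomy}). (ii) Are lax double pseudo functors needed, or do ordinary lax functors into the ordinary double category $\Span(\cat)$ suffice? (iii) Does the theorem extend to 2-cells, and to bases whose proarrows need not compose?

We answer all three. Write $\D_n$ for the category of strings of $n$ composable proarrows of $\D$. A \emph{levelwise equivalence} is a pseudo double functor that is an equivalence on every $\D_n$. A \emph{levelwise fibration} is a pseudo double functor that is a Street fibration on every $\D_n$, with all the structure functors preserving Cartesian arrows. This includes every pseudo category in $\fib$ whose iterated pullbacks exist. Theorem \ref{th:main} states the following.
\begin{enumerate}
\item A pseudo double functor $P\colon\E\to\B$ is a levelwise fibration if and only if there is a levelwise equivalence $\E\to\El(F)$ over $\B$ for an ordinary lax double functor $F\colon\B^\op\to\Span(\cat)$.
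\item There is a universal such $F$, given by a left 2-adjoint of $\El$.
\item The universal map $\E\to\El(F)$ is an equivalence of double categories over $\B$ exactly when $P$ has compatible cleavages. So the double fibrations of \cite{CLPS} are biequivalent to ordinary lax double functors with pseudo transformations.
\item After inverting levelwise equivalences, all levelwise fibrations are biequivalent to ordinary lax double functors with pseudonatural transformations between their nerves.
\end{enumerate}
The same holds over any virtual double category (Theorem \ref{th:virtual}). If a pseudo category is only required to have the finitely many pullbacks occurring in its axioms, it is still represented in the corresponding levels (Proposition \ref{prop:truncated}).

We also settle two points left open in \cite{CLPS}. Their characterization of internal fibrations in the 2-category of lax double functors applies only to pseudo functors, and we prove that there are no other internal fibrations (Theorem \ref{th:pseudo}). They ask whether 2-pullbacks in $\fib$ are pointwise without a hypothesis on cleavages. We prove that they are when they exist, and that they need not exist (Proposition \ref{prop:pullbacks}).

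Several ideas are borrowed. Viewing such fibrations as covariant fibrations of generalized multicategories is due to Hermida \cite{Hermida00,Hermida04}, and Proposition \ref{prop:elements} is a variant of his Grothendieck correspondence. Our splitting is modelled on Giraud's \cite{Giraud} and on Power's coherence theorem \cite{Power}. The difference is that without a cleavage there is no pseudo algebra to strictify, so we use all lifts at once, as in Makkai's anafunctors \cite{Makkai}. Levelwise equivalences of strict double categories are the weak equivalences of a model structure of Fiore, Paoli and Pronk \cite{FPP}. Categories of operators and Segal maps are standard in higher category theory; see \cite{GH}, and \cite{Nuiten} for straightening in that setting.

The sections are arranged as follows.
\begin{itemize}
\item Section \ref{sec:def} defines levelwise fibrations, gives examples, and relates them to opfibrations of virtual double categories.
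\item Section \ref{sec:rep} proves the representation theorem.
\item Section \ref{sec:internal} treats internal fibrations, and Appendix \ref{sec:app} treats pullbacks in $\fib$.
\end{itemize}

\section{Levelwise Fibrations}\label{sec:def}

Here we introduce the class of double functors to be represented, and translate it into a form in which no coherence isomorphisms appear.

\subsection{Preliminaries}

All structures are small with respect to a suitable universe, and we use the axiom of choice. Double categories are pseudo, and neither they nor functors between them are assumed normalized. A double category $\D$ has a category $\D_0$ of objects and arrows, a category $\D_1$ of proarrows and cells, and structure functors $\src,\tgt,y,\otimes$. The \textbf{sides} of a cell are its images under $\src$ and $\tgt$. We put $\D_n=\D_1\times_{\D_0}\dots\times_{\D_0}\D_1$, with $n$ factors. The opposite $\D^\op$ has $(\D^\op)_n=(\D_n)^\op$. The comparison cells of a lax functor $P$ are $\phi^P\colon Pm\otimes Pn\to P(m\otimes n)$ and $\iota^P\colon yPx\to Pyx$. A functor is \textbf{over} a base if the triangle commutes strictly, and a transformation is over a base if its image there is an identity.

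We use these standard facts and their duals.
\begin{itemize}
\item[(P1)] A Cartesian arrow over an isomorphism is invertible. If $f$ is Cartesian, then $fg$ is Cartesian if and only if $g$ is.
\item[(P2)] If $Pf$ is $Q$-Cartesian, then $f$ is $P$-Cartesian if and only if it is $QP$-Cartesian.
\item[(P3)] A functor over a base that is an equivalence of categories preserves and reflects Cartesian arrows.
\end{itemize}

\subsection{Levelwise Fibrations}

Let $P\colon\E\to\B$ be a pseudo double functor. An arrow of $\E_n$ is \textbf{componentwise Cartesian} if its cells are $P_1$-Cartesian and its sides are $P_0$-Cartesian. Such an arrow is $P_n$-Cartesian: factor one cell at a time, and note that adjacent sides agree by uniqueness.

\begin{define}\label{def:levelwise}
$P$ is a \textbf{levelwise fibration} if it satisfies (C) and (L$_n$) for all $n\ge0$:
\begin{itemize}
\item[(C)] $\src$, $\tgt$ and $y$ preserve Cartesian arrows, and $\alpha\otimes\beta$ is Cartesian whenever $\alpha$ and $\beta$ are composable Cartesian cells.
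\item[(L$_n$)] For each $x\in\E_n$ and $\theta\colon m\to P_nx$ in $\B_n$, there are a componentwise Cartesian $\alpha\colon z\to x$ and an isomorphism $i\colon m\to P_nz$ with $P_n\alpha\circ i=\theta$.
\end{itemize}
$P$ has \textbf{compatible cleavages} if $P_0$ and $P_1$ are Grothendieck fibrations admitting cleavages that are preserved by $\src$ and $\tgt$. A \textbf{double fibration} \cite[\S2.2]{CLPS} is a strict double functor that satisfies (C) and has compatible cleavages.
\end{define}

A double fibration is a levelwise fibration, because the chosen lifts of composable cells are composable. Let $\LFib(\B)$ be the 2-category of levelwise fibrations over $\B$, pseudo double functors $H$ over $\B$ such that $H_0$ and $H_1$ preserve Cartesian arrows, and transformations over $\B$. Let $\DblFib(\B)$ be its full sub-2-category of double fibrations.

\begin{define}
A pseudo double functor $H$ is a \textbf{levelwise equivalence} if $H_n$ is an equivalence of categories for every $n\ge0$.
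\end{define}

\subsection{Examples}

\begin{example}\label{ex:pscat}
Consider any pseudo category in $\fib$, with no condition on cleavages. By Proposition \ref{prop:pullbacks}, those of its iterated pullbacks that exist are pointwise. It is therefore a strict double functor satisfying (C), and satisfying (L$_n$) whenever the $n$-fold pullback exists. This is always the case for $n\le3$. If all the pullbacks exist, it is a levelwise fibration.
\end{example}

\begin{example}
Suppose each $\D_n$ has pullbacks, preserved up to isomorphism by the projections and by $\src,\tgt,y,\otimes$. Then the codomain functor $\D^{\mathbf 2}\to\D$ is a levelwise fibration, since its Cartesian arrows are the pullback squares. The corresponding example in \cite[\S2.3]{CLPS} needs $\src$ and $\tgt$ to preserve chosen pullbacks strictly.
\end{example}

\begin{construction}\label{con:q}
Let $q\colon\mathscr D\to\mathscr C$ be a functor. Define a strict double category $\B$ whose objects and proarrows form the category $\{0,1\}\times\mathscr C$. Besides identities, it has one arrow $(0,c)\to(1,c)$ for each object $c$, and one cell $(0,f)\to(1,f)$ for each morphism $f$.

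Let the objects and proarrows of $\E$ form the category $\mathscr D\sqcup\mathscr C$, mapped to $\B$ by $(0,q-)$ and $(1,-)$. Give $\E$ exactly one arrow between two objects, or one cell between two proarrows, when there is one between their images, and none otherwise. This defines a strict double functor $P_q\colon\E\to\B$.

It is fully faithful on $\E_0$ and $\E_1$, so all arrows and cells are Cartesian and (C) holds. Identities always lift. Looking at the other arrows of $\B_n$, we see that (L$_n$) holds if and only if every string of $n$ composable morphisms of $\mathscr C$ lifts along $q$. Likewise $P_q$ has compatible cleavages if and only if $q$ has a section as a map of graphs.
\end{construction}

\begin{example}\label{ex:holonomy}
Let $\mathscr C$ be the group of order two, and let $\mathscr D$ be the groupoid with two objects and one morphism between any two. Let $q$ send both non-identity morphisms to the generator. Every string lifts, but the generator lifts to no endomorphism. So $P_q$ is a finite category object in $\fib$, with all iterated pullbacks, that has no compatible cleavages.
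\end{example}

\begin{example}\label{ex:hierarchy}
For $N\ge1$, let $\mathscr C=\{0<\dots<N+1\}$, and let $\mathscr D$ be the disjoint union of the subposets obtained by deleting one element. A string lifts exactly when it misses an object. So $P_q$ satisfies (L$_n$) if and only if $n\le N$.
\end{example}

\subsection{Relation to Virtual Double Categories}

A virtual double category \cite{CS} has a category of objects and arrows, proarrows, and cells $(m_1,\dots,m_n)\to p$ for $n\ge0$, each with two arrows as sides. Cells compose as in a multicategory. It will be convenient to encode all this in one category.

A \textbf{path} of length $n$ is a string of $n$ composable proarrows, or an object if $n=0$. Let $m$ and $p$ be paths of lengths $n$ and $k$. For $k\ge1$, a \textbf{row} $\theta\colon m\to p$ is a string of $k$ cells with matching adjacent sides, whose domains concatenate to $m$ and whose codomains form $p$. For $k=0$ a row is an arrow, and then $n=0$. We call $k$ the length of the row. Paths and rows form a category, which we denote by the same letter as the virtual double category.

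The \textbf{segment} $m[a,b]$ is the part of $m$ between its $a$-th and $b$-th objects, for $0\le a\le b\le n$. A row has \textbf{breakpoints} $0=t_0\le\dots\le t_k=n$, its $a$-th cell having domain $m[t_{a-1},t_a]$. It has segments $\theta[a,b]\colon m[t_a,t_b]\to p[a,b]$, the segments $\theta[a,a]$ being its sides. These satisfy:
\begin{itemize}
\item[(V1)] Segments of segments are the evident segments, and segments of identities are identities. If $\theta$ and $\psi$ have breakpoints $t$ and $s$, then $\psi\theta$ has breakpoints $t_{s_a}$, and $(\psi\theta)[a,b]=\psi[a,b]\,\theta[s_a,s_b]$.
\item[(V2)] Taking the segments $[a-1,a]$ is a bijection from paths (resp.\ rows) of length $k\ge1$ to strings of $k$ paths (resp.\ rows) of length $1$ with matching ends.
\end{itemize}
Conversely, a category with lengths, breakpoints and segments satisfying (V1) and (V2) is a virtual double category; this only restates the axioms.

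A row is \textbf{unary} if $t_a=a$ for all $a$. Isomorphisms are unary. Functors of virtual double categories are the functors that preserve lengths, breakpoints and segments. Transformations are the natural transformations with unary components such that $\tau_x[a,b]=\tau_{x[a,b]}$. In general, an assignment \textbf{commutes with segments} if each segment of its value is its value at the corresponding segments of its arguments. The terminal virtual double category $\one$ has natural numbers as paths and sequences of breakpoints as rows.

We recall the following from \cite{Hermida00,CS}. A double category $\D$ has an underlying virtual double category $\V\D$, in which a cell $(m_1,\dots,m_n)\to p$ is a cell $m_1\otimes\dots\otimes m_n\to p$ of $\D$. The unary rows of length $n$ form $\D_n$. For a path $x$ and breakpoints $t$ there is a \textbf{universal row} $u\colon x\to\bar x$ with identity sides, where $\bar x$ lists the composites of the blocks $x[t_{a-1},t_a]$. It is opcartesian for $\V\D\to\one$. In particular, every row out of $x$ with breakpoints $t$ is uniquely $\alpha u$ with $\alpha$ unary. The existence of such rows characterizes the virtual double categories of the form $\V\D$. Functors $\V\D\to\V\D'$ are lax double functors, with the same transformations. A lax functor is pseudo exactly when it sends universal rows to rows that are opcartesian over $\one$.

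\begin{define}\label{def:opf}
Let $P\colon\Y\to\X$ be a functor of virtual double categories. A \textbf{problem} $c=(x,\theta)$ is a path $x$ of $\Y$ together with a row $\theta\colon Px\to m$. Its length is that of $m$, and its segments are $c[a,b]=(x[t_a,t_b],\theta[a,b])$. A \textbf{lift} $\lambda$ of $c$ is a $P$-opcartesian row $\xi_\lambda\colon x\to z_\lambda$ with an isomorphism $i_\lambda\colon Pz_\lambda\to m$ such that $i_\lambda\circ P\xi_\lambda=\theta$.

$P$ is an \textbf{opfibration} if every problem has a lift and segments of opcartesian rows are opcartesian. Then $\lambda[a,b]=(\xi_\lambda[a,b],i_\lambda[a,b])$ is a lift of $c[a,b]$.

A \textbf{cleavage} is a choice of a lift with $i_\lambda=1$ for each problem, commuting with segments. It is a \textbf{splitting} if the chosen rows include the identities and are closed under composition.
\end{define}

Let $\Opf(\X)$ be the 2-category of opfibrations over $\X$, functors over $\X$ that preserve opcartesian rows, and transformations over $\X$. A functor of virtual double categories is a \textbf{levelwise equivalence} if it is an equivalence of the categories of paths. A \textbf{levelwise opfibration} of double categories is a $P$ such that $P^\op$ is a levelwise fibration.

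\begin{lemma}\label{lem:good}
Let $P\colon\E\to\B$ be a pseudo double functor satisfying the dual of \textup{(C)}. Call a row of $\V\E$ \emph{good} if it is $\alpha u$ with $u$ universal and $\alpha$ unary and componentwise opcartesian.
\begin{enumerate}
\item Good rows are $\V P$-opcartesian, and their segments are good.
\item If the dual of \textup{(L$_k$)} holds, then every problem of length $k$ has a lift whose row is good, and the segments of any of its lifts are lifts.
\end{enumerate}
\end{lemma}

\begin{proof}
Segments of good rows are good by (V1). Since $P$ is pseudo, both $u$ and $Pu$ are opcartesian over $\one$, so $u$ is opcartesian by (P2).

It remains to treat $\alpha\colon z\to z'$. Let $\chi\colon z\to w$ and $\psi\colon Pz'\to Pw$ satisfy $\psi\circ P\alpha=P\chi$. Then $\chi$ and $\psi$ have the same breakpoints. Let $v$ and $v'$ be the universal rows out of $z$ and $z'$ with these breakpoints. We have $v'\alpha=\bar\alpha v$, where the cells of $\bar\alpha$ are the external composites of the blocks of $\alpha$, an empty block contributing $y$ of a side. By (C), $\bar\alpha$ is componentwise opcartesian.

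Write $\chi=\bar\chi v$ and $\psi=\bar\psi\circ Pv'$ with $\bar\chi$ and $\bar\psi$ unary. Then $\bar\psi\circ P\bar\alpha=P\bar\chi$. The rows $g$ over $\psi$ with $g\alpha=\chi$ are exactly the rows $\bar gv'$ with $\bar g$ unary, over $\bar\psi$, and $\bar g\bar\alpha=\bar\chi$. There is exactly one such $\bar g$. This proves item 1.

Given a problem $(x,\theta)$, let $u$ be the universal row out of $x$ with the breakpoints of $\theta$, and write $\theta=\bar\theta\circ Pu$ with $\bar\theta$ unary. If $(\alpha,i)$ lifts $\bar\theta$ as in (L$_k$), then $(\alpha u,i)$ lifts $(x,\theta)$. Any other lift differs from this one by an isomorphism, so its segments are opcartesian too.
\end{proof}

\begin{prop}\label{prop:dictionary}
Let $P\colon\E\to\B$ and $P'\colon\E'\to\B$ be levelwise opfibrations, and let $H\colon\E\to\E'$ be a lax double functor over $\B$.
\begin{enumerate}
\item $\V P$ is an opfibration. It has a cleavage if and only if $P^\op$ has compatible cleavages.
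\item $\V H$ preserves opcartesian rows if and only if $H$ is pseudo and $H_0,H_1$ preserve opcartesian arrows.
\item If $H$ is pseudo, then $\V H$ is a levelwise equivalence if and only if $H$ is.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:good}, $\V P$ is an opfibration and its opcartesian rows are the good ones. An opcartesian unary row of length $n$ is $P_n$-opcartesian, so a cleavage of $\V P$ restricts to compatible cleavages. Conversely, given compatible cleavages, lift $\bar\theta\circ Pu$ to $\alpha u$, where $\alpha$ is the string of chosen lifts of the cells of $\bar\theta$, or the chosen lift of $\bar\theta$ in length $0$. This commutes with segments.

If $\V H$ preserves opcartesian rows, then so do $H_0$ and $H_1$. Moreover $Hu$ is opcartesian and lies over $Pu$, so it is opcartesian over $\one$ by (P2), and $H$ is pseudo. Conversely, the stated conditions imply that $H$ preserves good rows.

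For item 3, isomorphisms are unary, so $\V H$ is essentially surjective exactly when every $H_n$ is. Rows $x\to z$ with breakpoints $t$ correspond to unary rows $\bar x\to z$. As $H$ is pseudo, rows $Hx\to Hz$ with breakpoints $t$ correspond to unary rows $H\bar x\to Hz$. So $\V H$ is fully faithful exactly when every $H_n$ is.
\end{proof}

\section{Representation Theorem}\label{sec:rep}

We work covariantly over a fixed virtual double category $\X$, and take $\X=\V(\B^\op)$ at the end. The proof has three steps. First, opfibrations with a cleavage correspond to indexed spans, and split ones to ordinary functors $\X\to\Span(\cat)$. Second, every opfibration has a universal splitting, whether or not it has a cleavage. Third, the morphisms obtained by inverting levelwise equivalences are described using nerves.

\subsection{Indexed Spans and Their Elements}

\begin{define}
An \textbf{indexed span} $F$ on $\X$ assigns a category $F(A)$ to each object $A$, and a span of categories $F(A)\leftarrow F(m)\to F(A')$ to each proarrow $m$ from $A$ to $A'$. For a path $m$ with objects $A_0,\dots,A_n$ we put
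\[F(m)=F(m_1)\times_{F(A_1)}\dots\times_{F(A_{n-1})}F(m_n),\]
and write $e\mapsto e[a,b]$ for the projections. In addition, $F$ is equipped with the structure of a pseudo functor from the category of paths to $\cat$ that commutes with segments. That is,
\[(F(\theta)e)[a,b]=F(\theta[a,b])(e[t_a,t_b])\]
for objects and arrows $e$, and likewise for the components of the composition and unit constraints.

Indexed spans form a 2-category $\Ind(\X)$. Its morphisms, the \textbf{pseudo transformations}, are the pseudonatural transformations whose components and constraints commute with segments. Its 2-cells are the modifications that commute with segments.
\end{define}

All these data are determined by their values on arrows and single cells. A strict indexed span is thus a functor $\X\to\V\Span(\cat)$, where $\Span(\cat)$ is the ordinary double category of categories, functors, spans and maps of spans. For $\X=\V\D$, it is an ordinary lax double functor $\D\to\Span(\cat)$. We write
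\[\Lax(\X)\subseteq\Lax_{ps}(\X)\subseteq\Ind(\X)\]
for the strict indexed spans with strict transformations and with pseudo transformations, respectively. A morphism is a \textbf{levelwise equivalence} if its component at every path is an equivalence.

\begin{prop}\label{prop:elements}
The Grothendieck construction gives a 2-equivalence $\El$ from $\Ind(\X)$ to the full sub-2-category of $\Opf(\X)$ on the opfibrations that have a cleavage. It restricts to a 2-equivalence from $\Lax(\X)$ to the 2-category of split opfibrations and splitting-preserving functors. It preserves and reflects levelwise equivalences.
\end{prop}

\begin{proof}
We restrict the classical 2-equivalence over the category of paths. Let $\El(F)$ have objects $(m,e)$ with $e\in F(m)$, and morphisms $(\theta,\alpha)\colon(m,e)\to(p,e')$ with $\alpha\colon F(\theta)e\to e'$. Take segments in both coordinates. Then (V2) holds because $F(m)$ is a pullback. Identities and composites are built from the functors $F(\theta)$ and the constraints, all of which commute with segments, so (V1) holds. The opcartesian rows are those with $\alpha$ invertible, and are closed under segments. The rows $(\theta,1)$ form a cleavage, which is a splitting if $F$ is strict. The classical formulas for morphisms and 2-cells also commute with segments.

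Conversely, let $P$ have a cleavage. Rows over identities are unary, so by (V2) the fibre of $P$ over a path is the pullback of the fibres over its proarrows. Consider the reindexing functors and their constraints, the constraints attached to a morphism of opfibrations, and the isomorphism between $P$ and the elements of its fibres. Each is defined by unique factorization through chosen lifts. A segment of such a factorization is again a factorization through a chosen lift. By uniqueness, all these data commute with segments.

The last assertion is the classical fact that a morphism of Grothendieck opfibrations is an equivalence exactly when it is one on each fibre.
\end{proof}

\subsection{The Splitting Construction}

Fix an opfibration $P\colon\Y\to\X$. Two lifts $\lambda,\lambda'$ of a problem are related by a unique row $\kappa_{\lambda\lambda'}\colon z_\lambda\to z_{\lambda'}$ such that
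\[\kappa_{\lambda\lambda'}\xi_\lambda=\xi_{\lambda'},\qquad i_{\lambda'}\circ P\kappa_{\lambda\lambda'}=i_\lambda.\]
By uniqueness, these rows are isomorphisms, they are closed under composition, and
\begin{equation}\label{eq:kappa}
\kappa_{\lambda\lambda'}[a,b]=\kappa_{\lambda[a,b],\lambda'[a,b]}.
\end{equation}

\begin{construction}\label{con:S}
Let $\SP$ be the following category. Its objects are the problems. A morphism $f\colon c\to d$ is a family of rows $f_{\lambda\mu}\colon z_\lambda\to z_\mu$, indexed by the lifts $\lambda$ of $c$ and $\mu$ of $d$, such that
\[\kappa_{\mu\mu'}f_{\lambda\mu}=f_{\lambda'\mu'}\kappa_{\lambda\lambda'}.\]
Such a family is determined by any one member, which may be prescribed arbitrarily. Composition is given by $(gf)_{\lambda\nu}=g_{\mu\nu}f_{\lambda\mu}$, for any $\mu$.

The breakpoints $t$ of $f$ are those of its members. The segment $f[a,b]\colon c[t_a,t_b]\to d[a,b]$ is the morphism whose member at $(\lambda[t_a,t_b],\mu[a,b])$ is $f_{\lambda\mu}[a,b]$. By \eqref{eq:kappa}, it does not depend on $\lambda$ and $\mu$.

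Define $\Pi\colon\SP\to\X$ by sending $(x,\theta)$ to the codomain of $\theta$, and $f$ to $i_\mu\circ Pf_{\lambda\mu}\circ i_\lambda^{-1}$. Define $\eta\colon\Y\to\SP$ by $\eta x=(x,1_{Px})$. This problem has the \textbf{trivial lift} $(1,1)$, and we let $\eta g$ have member $g$ at the trivial lifts. Both functors commute with segments, and $\Pi\eta=P$.
\end{construction}

For a lift $\lambda$ of $c$, let $e_\lambda\colon\eta z_\lambda\to c$ be the isomorphism whose member at the trivial lift and $\lambda$ is the identity. It lies over $i_\lambda$ and commutes with segments. Every morphism satisfies
\begin{equation}\label{eq:conj}
f=e_\mu\circ\eta(f_{\lambda\mu})\circ e_\lambda^{-1}.
\end{equation}

\begin{lemma}\label{lem:split}
$\SP$ is a virtual double category, $\eta$ is a levelwise equivalence, and $\Pi$ is a split opfibration.
\end{lemma}

\begin{proof}
Condition (V1) is inherited from $\Y$ by choosing lifts. For objects, (V2) holds because a string of problems $(x_a,\theta_a)$ of length $1$ has matching ends exactly when the paths $x_a$ and the cells $\theta_a$ can be concatenated.

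Now let $f_a\colon c_a\to d_a$, for $1\le a\le k$, be morphisms of length $1$ with matching sides. The $c_a$ concatenate to a problem $c$, and the $d_a$ to a problem $d$. Choose a lift $\lambda$ of the whole of $c$ and a lift $\mu$ of the whole of $d$. Their segments are lifts of the $c_a$ and $d_a$. The members of the $f_a$ at these lifts are cells of $\Y$. Two adjacent sides of these cells are members of the same morphism at the same pair of lifts, so they are equal. The cells therefore form a unique row $z_\lambda\to z_\mu$, and this determines the unique $f\colon c\to d$ with segments $f_a$. So (V2) holds.

The functor $\eta$ is fully faithful by definition, and the $e_\lambda$ show that it is essentially surjective. By (P3) and \eqref{eq:conj}, a morphism is $\Pi$-opcartesian exactly when its members are $P$-opcartesian. Such morphisms are closed under segments.

For $c=(x,\theta)$ and $\psi\colon\Pi c\to p$, put $\psi_!c=(x,\psi\theta)$. Let $\sigma_{c,\psi}\colon c\to\psi_!c$ have as member at $(\lambda,\mu)$ the unique row $g$ such that
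\begin{equation}\label{eq:sigma}
g\,\xi_\lambda=\xi_\mu,\qquad i_\mu\circ Pg=\psi\circ i_\lambda.
\end{equation}
These rows form a morphism by uniqueness. It lies over $\psi$, and it is opcartesian by (P1). Identities, composites and segments of solutions of \eqref{eq:sigma} satisfy equations of the same form. Hence $\sigma_{c,1}=1$ and $\sigma_{\psi_!c,\chi}\sigma_{c,\psi}=\sigma_{c,\chi\psi}$, and $\sigma$ commutes with segments.
\end{proof}

\begin{lemma}\label{lem:universal}
Let $\Y'\to\X$ be a split opfibration. Precomposition with $\eta$ is an isomorphism from the category of splitting-preserving functors $\SP\to\Y'$ over $\X$ to the category of morphisms $\Y\to\Y'$ in $\Opf(\X)$.
\end{lemma}

\begin{proof}
Write $\sigma'_{w,\theta}\colon w\to\theta_!w$ for the splitting of $\Y'$. Let $H\colon\Y\to\Y'$ preserve opcartesian rows. For $c=(x,\theta)$, put $\hat Hc=\theta_!Hx$. For a lift $\lambda$ of $c$, let $h_\lambda\colon Hz_\lambda\to\hat Hc$ be the unique row over $i_\lambda$ with
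\[h_\lambda\circ H\xi_\lambda=\sigma'_{Hx,\theta}.\]
It is invertible by (P1). By uniqueness, it commutes with segments and satisfies $h_{\lambda'}\circ H\kappa_{\lambda\lambda'}=h_\lambda$. So
\[\hat Hf=h_\mu\circ Hf_{\lambda\mu}\circ h_\lambda^{-1}\]
defines a functor of virtual double categories over $\X$. At a trivial lift $h_\lambda=1$, so $\hat H\eta=H$. By \eqref{eq:sigma}, the row $\hat H\sigma_{c,\psi}$ lies over $\psi$, and its composite with $\sigma'_{Hx,\theta}$ is $\sigma'_{Hx,\psi\theta}$. It therefore equals $\sigma'_{\hat Hc,\psi}$.

Let $G$ be any splitting-preserving functor over $\X$ with $G\eta=H$. It sends $\sigma_{\eta x,\theta}=e_\lambda\circ\eta\xi_\lambda$ to $\sigma'_{Hx,\theta}$. Hence $Gc=\hat Hc$ and $Ge_\lambda=h_\lambda$, and $G=\hat H$ by \eqref{eq:conj}.

Finally, $\eta$ is an equivalence of categories, so a transformation $\tau\colon H\Rightarrow H'$ over $\X$ extends uniquely to a natural transformation $\hat H\Rightarrow\hat H'$. Its components $h'_\lambda\tau_{z_\lambda}h_\lambda^{-1}$ lie over identities and commute with segments.
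\end{proof}

\begin{lemma}\label{lem:cloven}
The following are equivalent: \textup{(a)} $P$ has a cleavage; \textup{(b)} $\eta$ is an equivalence in $\Opf(\X)$; \textup{(c)} $P$ is equivalent in $\Opf(\X)$ to an opfibration with a cleavage.
\end{lemma}

\begin{proof}
Suppose $c\mapsto\lambda(c)$ is a cleavage. Put $rc=z_{\lambda(c)}$ and $rf=f_{\lambda(c)\lambda(d)}$. This is a functor $r\colon\SP\to\Y$ over $\X$ that commutes with segments. By \eqref{eq:conj}, the $e_{\lambda(c)}$ form an isomorphism $\eta r\cong1$ over $\X$. The rows $\kappa$ from the trivial lift of $\eta x$ to the chosen lift form an isomorphism $1\cong r\eta$ over $\X$. So (a) implies (b), and (b) implies (c) by Lemma \ref{lem:split}.

Assume (c). Take inverse equivalences $H\colon\Y\to\Y'$ and $r\colon\Y'\to\Y$, an isomorphism $\rho\colon1\cong rH$ over $\X$, and a cleavage $\sigma'$ of $\Y'$. The rows $r(\sigma'_{Hx,\theta})\circ\rho_x$ form a cleavage of $P$.
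\end{proof}

\subsection{Nerves}

The \textbf{category of operators} $\X^\otimes$ has the paths as objects. A morphism $m\to p$ is a triple $(a,b,\theta)$ with $\theta\colon m[a,b]\to p$ a row. Composition is given by
\[(a',b',\psi)\circ(a,b,\theta)=(a+t_{a'},\;a+t_{b'},\;\psi\circ\theta[a',b']),\]
where $t$ denotes the breakpoints of $\theta$. For a functor $G\colon\X^\otimes\to\cat$ and a path $p$ of length $k\ge2$, the morphisms $(a-1,a,1)$ induce a \textbf{Segal map}
\[G(p)\longrightarrow G(p_1)\times_{G(p[1,1])}\dots\times_{G(p[k-1,k-1])}G(p_k).\]

The \textbf{nerve} $NF\colon\X^\otimes\to\cat$ of a strict indexed span sends $m$ to $F(m)$, and $(a,b,\theta)$ to the functor $e\mapsto F(\theta)(e[a,b])$. Commuting with segments is the same as naturality with respect to the morphisms $(a,b,1)$. So $N$ is a 2-equivalence from $\Lax(\X)$ to the 2-category of functors with invertible Segal maps, strict transformations and modifications.

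\begin{define}
$\Seg(\X)$ is the 2-category of functors $\X^\otimes\to\cat$ with \emph{fully faithful} Segal maps, \emph{pseudonatural} transformations, and modifications.
\end{define}

We recall the classical splitting \cite{Giraud,Power,BKP,Lack02}, which is also the case of Lemmas \ref{lem:split}--\ref{lem:cloven} with no proarrows. For a functor $G\colon\mathscr C\to\cat$, let $G'(p)$ have as objects the pairs $(\varphi\colon m\to p,\ e\in G(m))$, with morphisms those of $G(p)$ between the objects $G(\varphi)e$. Then $G\mapsto G'$ is left 2-adjoint to the inclusion $[\mathscr C,\cat]\to[\mathscr C,\cat]_{ps}$, where the latter has pseudonatural transformations as morphisms. The counit $G'\to G$ is pointwise an equivalence, and the unit is an equivalence in $[\mathscr C,\cat]_{ps}$.

\begin{lemma}\label{lem:Q}
There are a 2-functor $Q\colon\Seg(\X)\to\Lax(\X)$, a 2-natural transformation $1\to NQ$ whose components are equivalences, and a 2-natural transformation $QN\to1$ whose components are levelwise equivalences.
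\end{lemma}

\begin{proof}
It suffices to show that $G'$ has invertible Segal maps when $G\in\Seg(\X)$. We then define $Q$ by $NQG\cong G'$, and use the unit and counit just recalled.

The components of $G'\to G$ are fully faithful, and hence so are the functors they induce between pullbacks. Since the Segal maps of $G$ are fully faithful, so are those of $G'$.

An object in the codomain of the Segal map of $G'$ at $p$ is a string of pairs $(\varphi_j,e_j)$, with $\varphi_j=(a_j,b_j,\theta_j)$ a morphism into $p_j$, whose restrictions to the intermediate objects agree. Agreement says that all the $\varphi_j$ have the same domain, that all the $e_j$ are equal, that $b_j=a_{j+1}$, and that adjacent sides of the $\theta_j$ match. By (V2), the $\varphi_j$ come from a unique morphism into $p$. So the Segal map is also bijective on objects.
\end{proof}

\subsection{Proof of the Representation Theorem}

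Let $W$ be a class of morphisms in a 2-category $\mathfrak A$. A 2-functor $L\colon\mathfrak A\to\mathfrak L$ is a \textbf{localization} at $W$ (compare \cite{Pronk}) if it sends $W$ to equivalences and has the following property. For every 2-category $\mathfrak C$, precomposition with $L$ is a biequivalence from the pseudo functors $\mathfrak L\to\mathfrak C$ to the pseudo functors $\mathfrak A\to\mathfrak C$ that send $W$ to equivalences.

We use the usual criterion, as in \cite{Lack07}. Suppose that $L$ sends $W$ to equivalences, that $LR\simeq1$ for some 2-functor $R$, and that $RL$ is joined to $1$ by a zigzag of 2-natural transformations with components in $W$. Then $L$ is a localization, because precomposition with $R$ is inverse to precomposition with $L$.

\begin{theo}\label{th:virtual}
Let $\X$ be a virtual double category.
\begin{enumerate}
\item A functor $P\colon\Y\to\X$ is an opfibration if and only if there is a levelwise equivalence $\Y\to\El(F)$ over $\X$ for some $F\in\Lax(\X)$.
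\item $\El\colon\Lax(\X)\to\Opf(\X)$ has a left 2-adjoint $S$. The components of the unit and counit are levelwise equivalences.
\item The unit at $P$ is an equivalence if and only if $P$ has a cleavage. Both $\Lax_{ps}(\X)$ and $\Ind(\X)$ are biequivalent to the 2-category of such opfibrations.
\item Let $\mathfrak A$ be any full sub-2-category of $\Opf(\X)$ containing the image of $\Lax(\X)$. Then $N\colon\Lax(\X)\to\Seg(\X)$ and $NS\colon\mathfrak A\to\Seg(\X)$ are localizations at the levelwise equivalences. Every object of $\Seg(\X)$ is equivalent to a nerve.
\end{enumerate}
\end{theo}

\begin{proof}
By Lemma \ref{lem:split} and Proposition \ref{prop:elements}, an opfibration $P$ determines a strict indexed span $S(P)$ with $\El(S(P))\cong\SP$. By Lemma \ref{lem:universal}, $\eta$ is the unit of a 2-adjunction. It is a levelwise equivalence, and so is the counit, by the triangle identity. This proves item 2 and one direction of item 1.

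Conversely, let $H\colon\Y\to\El(F)$ be a levelwise equivalence over $\X$. A row $\xi$ is opcartesian exactly when $H\xi$ is, so such rows are closed under segments. Given a problem $(x,\theta)$, let $\sigma\colon Hx\to w$ be the chosen lift of $\theta$. Choose an isomorphism $j\colon Hz\to w$, and let $\xi\colon x\to z$ satisfy $j\circ H\xi=\sigma$. Then $\xi$, together with the image of $j$ in $\X$, is a lift.

Item 3 follows from Lemma \ref{lem:cloven} and Proposition \ref{prop:elements}.

For item 4, a pointwise equivalence is an equivalence in $\Seg(\X)$. So Lemma \ref{lem:Q} and the criterion show that $N$ is a localization, and that each $G$ is equivalent to $NQG$. The 2-functor $S$ preserves levelwise equivalences, by naturality of $\eta$. Now apply the criterion to $L=NS$ and $R=\El\,Q$, using
\[LR=NS\,\El\,Q\longrightarrow NQ\simeq1,\qquad RL=\El\,QNS\longrightarrow\El\,S\longleftarrow1.\qedhere\]
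\end{proof}

We return to double categories. Let $\X=\V\D$ and $F\in\Lax(\X)$. The chosen lifts of universal rows have identity sides, and are opcartesian over $\one$ by (P2). So $\El(F)$ is a double category with a strict projection to $\D$, and
\[(m,e)\otimes(n,e')=(m\otimes n,\phi^F(e,e')),\qquad y(A,e)=(yA,\iota^Fe).\]
Its opcartesian arrows and cells are those with invertible second coordinate, so the dual of (C) holds. The splitting gives compatible cleavages.

For a lax functor $F\colon\B^\op\to\Span(\cat)$, replace each value of $F$ by its opposite category, form the elements, and take the opposite double category. From now on, $\El(F)\to\B$ denotes the result. This is the \emph{locally discrete} double fibration of \cite[\S3.5]{CLPS}. Each of the two passages to opposites reverses 2-cells, so together they preserve their direction. We write $\Lax(\B^\op,\Span(\cat))$ for $\Lax(\V(\B^\op))$, and similarly for $\Lax_{ps}$.

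\begin{theo}[Representation Theorem]\label{th:main}
Let $\B$ be a double category.
\begin{enumerate}
\item A pseudo double functor $P\colon\E\to\B$ is a levelwise fibration if and only if there are a lax double functor $F\colon\B^\op\to\Span(\cat)$ and a levelwise equivalence $\E\to\El(F)$ over $\B$.
\item $\El\colon\Lax(\B^\op,\Span(\cat))\to\LFib(\B)$ has a left 2-adjoint. The components of the unit and counit are levelwise equivalences.
\item The unit at $P$ is an equivalence if and only if $P$ has compatible cleavages, if and only if $P$ is equivalent over $\B$ to a double fibration. In particular, $\El$ is a biequivalence
\[\Lax_{ps}(\B^\op,\Span(\cat))\simeq\DblFib(\B).\]
\item The 2-categories $\LFib(\B)$, $\DblFib(\B)$ and $\Lax(\B^\op,\Span(\cat))$ have the same localization at the levelwise equivalences. It is the 2-category of lax double functors $\B^\op\to\Span(\cat)$, pseudonatural transformations between their nerves, and modifications.
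\end{enumerate}
\end{theo}

\begin{proof}
By Proposition \ref{prop:dictionary}, $P\mapsto\V(P^\op)$ identifies $\LFib(\B)$, with its 2-cells reversed, with a full sub-2-category of $\Opf(\V(\B^\op))$. This identification matches the notions of cleavage and of levelwise equivalence. The sub-2-category contains the elements of every lax functor, and so does the one corresponding to $\DblFib(\B)$. Everything now follows from Theorem \ref{th:virtual} and Lemma \ref{lem:cloven}, except the ``if'' in item 1.

So let $H\colon\E\to\El(F)$ be a levelwise equivalence over $\B$. The functors $H_0$ and $H_1$ preserve and reflect Cartesian arrows. They commute with $\src$ and $\tgt$, and with $y$ and $\otimes$ up to isomorphism. Hence (C) passes from $\El(F)$ to $\E$. Condition (L$_n$) passes along the equivalence $H_n$, as in the proof of Theorem \ref{th:virtual}.
\end{proof}

\subsection{Sharpness and Consequences}

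\begin{remark}
Levelwise equivalences cannot be replaced by equivalences in item 1. By item 3, the pseudo category of Example \ref{ex:holonomy} is not equivalent over $\B$ to any double fibration. So it is not even equivalent to the elements of a lax double pseudo functor, and the theorem of \cite{CLPS} becomes false if its hypothesis is simply deleted. By Example \ref{ex:hierarchy}, no finite set of the conditions (L$_n$) suffices for item 1.
\end{remark}

A pseudo category is sometimes required to have only the pullbacks that occur in its axioms. By Example \ref{ex:pscat}, the next result covers every pseudo category in $\fib$ in this weaker sense as well.

\begin{prop}\label{prop:truncated}
Let $P\colon\E\to\B$ be a pseudo double functor satisfying \textup{(C)}, and \textup{(L$_n$)} for $n\le3$. There are a lax double functor $F\colon\B^\op\to\Span(\cat)$ and a pseudo double functor $\eta\colon\E\to\El(F)$ over $\B$ such that $\eta_n$ is an equivalence for $n\le3$.
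\end{prop}

\begin{proof}
Put $\Y=\V(\E^\op)$ and $\X=\V(\B^\op)$, and work covariantly. A superscript $\le3$ denotes the full subcategory on the paths of length at most $3$. By Lemma \ref{lem:good}, every problem $(x,\theta)$ of length at most $3$ has a lift, whatever the length of $x$, and the segments of its lifts are lifts.

Construction \ref{con:S} and Lemma \ref{lem:split}, restricted to these problems, use nothing more. They give a category $\mathscr S$ over $\X^{\le3}$ satisfying (V1) and (V2) in lengths at most $3$. They also give a splitting of $\mathscr S$ and an equivalence $\eta\colon\Y^{\le3}\to\mathscr S$ over $\X^{\le3}$, both commuting with segments. As in Proposition \ref{prop:elements}, $\mathscr S$ is the Grothendieck construction of a functor $F\colon\X^{\le3}\to\cat$ that commutes with segments.

The data of a lax double functor involve only paths of length at most $2$, and its axioms only paths of length at most $3$. So $F$ is the restriction of a lax double functor, $\mathscr S\cong\El(F)^{\le3}$, and $\eta$ is the restriction of a lax double functor. Since $\eta$ is an equivalence over $\one^{\le3}$, each $\eta_n$ with $n\le3$ is an equivalence. By (P3), $\eta$ sends the nullary and binary universal cells to rows that are opcartesian over $\one^{\le3}$. Its comparison cells are therefore invertible.
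\end{proof}

\begin{remark}
The base may be allowed to vary. For a pseudo double functor $K\colon\B\to\B'$, the double category $\El(F'K^\op)$ is the pullback of $\El(F')$ along $K$. So morphisms $\E\to\El(F')$ over $K$ are the same as morphisms $\E\to\El(F'K^\op)$ over $\B$. The adjunctions of item 2 thus assemble into a single adjunction over all bases, with the same unit and counit.
\end{remark}

\begin{remark}
By item 3, every lax double pseudo functor of \cite{CLPS} has the same elements, up to equivalence over $\B$, as an ordinary lax double functor. When $\B$ is terminal, this is the strictification of pseudo double categories \cite{GP99}.

Modules between lax functors out of $\B^\op$, and their multimodulations, are functors out of $\V(\B^\op)\times\mathbb W$ for suitable virtual double categories $\mathbb W$ \cite{Arkor}. Theorem \ref{th:virtual} applies to these bases too. We do not assemble the resulting correspondences into an equivalence of virtual double categories, as \cite{Lambert,Arkor} do in the discrete case.
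\end{remark}

\section{Lax Functors as Internal Fibrations}\label{sec:internal}

Let $\Dbl_\ell$ be the 2-category of double categories, lax functors and transformations. A morphism $P$ in it is a \textbf{fibration} \cite{Street} if each functor $\Dbl_\ell(\D,P)$ is a Grothendieck fibration and precomposition with any lax functor preserves Cartesian arrows.

By \cite[Theorem 4.4(L)]{CLPS}, a \emph{pseudo} double functor is a fibration in $\Dbl_\ell$ if and only if it has compatible cleavages. That proof does not apply to lax $P$; see \cite[Remark 4.11]{CLPS}. We show that the missing case does not occur.

\begin{theo}\label{th:pseudo}
Every fibration $P\colon\E\to\B$ in $\Dbl_\ell$ is a pseudo double functor.
\end{theo}

\begin{proof}
Consider the comma double category $\mathbb K=\B\downarrow P$ of \cite{GP04}. It has $\mathbb K_0=\B_0\downarrow P_0$ and $\mathbb K_1=\B_1\downarrow P_1$, with
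\begin{align*}
y(b,x,f)&=(yb,\;yx,\;\iota^P\circ yf),\\
(m,n,\gamma)\otimes(m',n',\gamma')&=(m\otimes m',\;n\otimes n',\;\phi^P\circ(\gamma\otimes\gamma')).
\end{align*}
Its associators and unitors are the pairs of those of $\B$ and $\E$. There are strict projections $D\colon\mathbb K\to\B$ and $C\colon\mathbb K\to\E$, and the third coordinate is a transformation $\beta\colon D\Rightarrow PC$.

There is also a lax functor $J\colon\E\to\mathbb K$, with $Jx=(Px,x,1)$ and $Jn=(Pn,n,1)$, whose comparison cells are $(\phi^P,1)$ and $(\iota^P,1)$. It satisfies $DJ=P$, $CJ=1$ and $\beta J=1$.

Let $\alpha\colon C'\Rightarrow C$ be a Cartesian lift of $\beta$, so that $PC'=D$ and $P\alpha=\beta$. Then $\alpha J$ is Cartesian over an identity, and hence invertible.

Let $n,n'$ be composable proarrows of $\E$, and put $M=Jn$ and $M'=Jn'$. Since $\alpha$ is a transformation and $C$ is strict,
\[\alpha_{M\otimes M'}\circ\phi^{C'}_{M,M'}=\alpha_M\otimes\alpha_{M'},\]
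and the right side is invertible. We have $P\alpha_{M\otimes M'}=\beta_{M\otimes M'}=\phi^P_{n,n'}$. Applying $P$, we find that $\phi^P_{n,n'}\circ P\phi^{C'}_{M,M'}$ is invertible. On the other hand, $PC'=D$ is strict, so
\[P\phi^{C'}_{M,M'}\circ\phi^P_{C'M,C'M'}=1.\]
Thus $P\phi^{C'}_{M,M'}$ has both a left and a right inverse. It is invertible, and therefore so is $\phi^P_{n,n'}$.

For an object $x$ we have in the same way
\[\iota^P_x\circ P\iota^{C'}_{Jx}=P(y\alpha_{Jx}),\qquad P\iota^{C'}_{Jx}\circ\iota^P_{C'Jx}=1.\]
As $\alpha_{Jx}$ is invertible, so is $\iota^P_x$.
\end{proof}

If $\B$ and $\E$ are normalized, so is $\mathbb K$. The argument therefore also holds under the conventions of \cite{CLPS}. Combining it with their theorem and with Theorem \ref{th:main} gives the following.

\begin{cor}
A lax double functor $P$ is a fibration in $\Dbl_\ell$ if and only if it is pseudo and has compatible cleavages. Such a $P$ is equivalent over its base to the elements of a lax functor $\B^\op\to\Span(\cat)$ if and only if it satisfies \textup{(C)}.\qed
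\end{cor}

\appendix
\section{Pullbacks in the 2-Category of Fibrations}\label{sec:app}

The objects of $\fib$ are Grothendieck fibrations over arbitrary bases. Its morphisms are the commutative squares whose top functor preserves Cartesian arrows, and its 2-cells are the compatible pairs of natural transformations. The next result answers the question raised in \cite[Remark A.3]{CLPS}.

\begin{prop}\label{prop:pullbacks}
A cospan $P_1\to P_0\leftarrow P_2$ in $\fib$ has a 2-pullback if and only if the pointwise pullback $P_1\times_{P_0}P_2$ is a fibration and its projections preserve Cartesian arrows. In that case the pointwise pullback is the 2-pullback. There are cospans with no 2-pullback.
\end{prop}

\begin{proof}
Consider the fibrations $T=(1\to1)$ and $T'=(\emptyset\to1)$. For a fibration $R\colon\mathscr E\to\mathscr B$ there are 2-natural isomorphisms
\[\fib(T,R)\cong\mathscr E,\qquad\fib(T',R)\cong\mathscr B,\]
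under which restriction along $T'\to T$ is $R$. Representable 2-functors preserve 2-limits. So any 2-pullback in $\fib$ is pointwise, and its projections, being morphisms of $\fib$, preserve Cartesian arrows. The same argument applies to iterated pullbacks.

Conversely, suppose the pointwise pullback has the stated properties. If $f_1$ and $f_2$ are Cartesian arrows with the same image, then that image is Cartesian, and so $(f_1,f_2)$ is Cartesian. Hence the pair of functors induced by a cone in $\fib$ is a morphism of $\fib$. The universal property on 2-cells holds pointwise.

Finally, take $N=1$ in Example \ref{ex:hierarchy}. Then $P_0$ and $P_1$ are fibrations, and $\tgt\colon P_1\to P_0\leftarrow P_1\colon\src$ is a cospan in $\fib$. Its pointwise pullback is not a fibration, since the string $0<1<2$ does not lift.
\end{proof}

\end{document}
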